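\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ram}[1]{\hat{R}({#1})}
\newcommand{\ff}{\mathcal F}
\newcommand{\call}{\mathcal C}
\newcommand{\cc}{{\mathcal C}_{\le cn}}
\newcommand{\cco}{{\mathcal C}_{\le n}}

\begin{document}

\title{Short proofs for size-Ramsey numbers of cycles versus a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cco$ be the family of cycles with at most $n$ vertices. Dudek, Khoeini and Pra\l{}at proved that the size-Ramsey number of $\cco$ versus the path $P_n$ satisfies $2.00365n \le \ram{\cco,P_n} \le 31n$ for large $n$. We prove both inequalities, with better constants, in a few lines each. The proofs use no random graphs, no case analysis and no numerical optimization. A second short argument raises the lower bound to $2.2n-O(1)$, improving the bound $2.066n$ of Bal and Schudrich. The idea behind our upper bound also gives $\ram{C_n,P_n}\le 1459n$ for large even $n$, in place of $2257n$.
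\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be graphs and let $\ff$ be a family of graphs. The notation $G\to(\ff,H)$ means that, whenever the edges of $G$ are coloured red and blue, some member of $\ff$ appears in red or $H$ appears in blue. The least number of edges in such a graph $G$ is the \emph{size-Ramsey number} $\ram{\ff,H}$. If $\ff$ has just one member, we write that member in place of $\ff$.

Much of the subject grew out of the case of the $n$-vertex path $P_n$. Answering a question of Erd\H{o}s, Beck~\cite{Beck} proved that $\ram{P_n,P_n}$ is linear in $n$. For large $n$, this number is at least $(3.75-o(1))n$, by Bal and DeBiasio~\cite{BD}, and at most $74n$, by Dudek and Pra\l{}at~\cite{DP17}.

\smallskip

Dudek, Khoeini and Pra\l{}at~\cite{DKP} replaced the red path by the family $\cc$ of cycles with at most $cn$ vertices. Their main result is that, for large $n$,
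\begin{equation}\label{eq:DKP}
2.00365n \le \ram{\cco,P_n} \le 31n.
\end{equation}
Their upper bound combines depth-first search with a first moment calculation for random $31$-regular graphs. Their lower bound sets aside the vertices of large degree, distinguishes two cases according to the number of these, and balances three numerical parameters.

Bal and Schudrich~\cite{BS} improved both bounds. Working with the cube of a path, they obtained the upper bound $9n+O(1)$ from an analysis of seven cases, $21n/4+O(1)$ from a much longer case analysis, and $75n/19+O(1)$ by computer. They also refined the lower bound argument of~\cite{DKP} to reach $2.066n$, using a reduction to minimum degree three and a two-phase greedy construction of a forest. Both lower bounds hold even for the family $\call$ of all cycles.

\smallskip

The aim of this note is a simpler proof of~\eqref{eq:DKP}. We show that, for $n\ge2$ and $cn\ge4$,
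\begin{equation}\label{eq:main}
\Big(2+\frac1{51}\Big)n-2 \le \ram{\call,P_n}\le \ram{\cc,P_n} \le \ram{C_4,P_n} \le 9(n-1).
\end{equation}
This implies~\eqref{eq:DKP} for every $n\ge126$. The two middle inequalities hold because $C_4\in\cc\subseteq\call$. The outer ones are Theorems~\ref{thm:upper} and~\ref{thm:lower}, and these two theorems make up the whole proof.

For the upper bound we replace each vertex of a path by three vertices, and keep track of two possible ends of the blue path instead of one. A single induction step then does the work of the seven cases in~\cite{BS}, although we do not reach the smaller constants of that paper. Blow-ups are a familiar source of Ramsey graphs. In particular, Clemens et al.~\cite{CJK} embed a power of a path in one colour, one vertex per class, when the other colour has no $K_{s,s}$ between adjacent classes. Theorem~\ref{thm:upper} is an economical instance of this principle.

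For the lower bound we colour disjoint stars red, as is done in~\cite{DKP}. The difficulty in both earlier proofs comes from vertices of large degree. We avoid it by choosing the stars inside the union of two edge-disjoint copies of $P_n$, where all degrees are at most four. These two paths also appear in~\cite{BS}, where they serve to count vertices of degree at least four.

\smallskip

We add two results that are not needed for~\eqref{eq:DKP}. First, a different short argument gives
\[
\ram{\call,P_n}\ge (11n-14)/5,
\]
which improves the lower bound of~\cite{BS}, the best one known to us. Second, the idea of keeping two ends shows that, for large even $n$,
\[
\ram{C_n,P_n}\le 1459n.
\]
That this number is linear goes back to Haxell, Kohayakawa and \L{}uczak~\cite{HKL}; see~\cite{JKOP,WW} for later work on size-Ramsey numbers of cycles. The bound $2257n$ was proved in~\cite{DKP} by two-round exposure. In our proof the cycle closes automatically, and randomness is used only to supply a graph with an edge between any two large sets.

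\section{Preliminaries}

All graphs are finite and simple, and $n\ge2$ throughout. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d_G(x)$ for the degree of a vertex $x$.

The \emph{blow-up} $\Gamma(k)$ of a graph $\Gamma$ is obtained by replacing each vertex $v$ with an independent set $V_v$ of size $k$, and each edge $uv$ with all edges between $V_u$ and $V_v$. It has $k^2e(\Gamma)$ edges.

For the lower bounds we use the definition in the following form, obtained by colouring a forest red and all other edges blue.

\begin{observation}\label{obs:forest}
If $G\to(\call,P_n)$, then for every forest $F\subseteq G$ there is a copy of $P_n$ in $G$ that shares no edge with $F$.
\end{observation}

Components can be coloured separately, so if $G\to(\call,P_n)$, then the same is true of some component of $G$. It is therefore enough to prove lower bounds for connected graphs.

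\section{Upper bound}

\begin{theorem}\label{thm:upper}
We have $P_n(3)\to(C_4,P_n)$. Consequently, $\ram{C_4,P_n}\le 9(n-1)$.
\end{theorem}

\begin{proof}
Let $V_1,\dots,V_n$ be the triples of $P_n(3)$ in their natural order, and fix a colouring with no red $C_4$. Call $x\in V_i$ \emph{reachable} if there is a blue path $x_1\dots x_i$ with $x_i=x$ and $x_j\in V_j$ for all $j\le i$. Every edge from a reachable vertex of $V_i$ to an unreachable vertex of $V_{i+1}$ is red. So if $V_i$ has two reachable vertices, then $V_{i+1}$ cannot have two unreachable ones, and hence has two reachable ones. All vertices of $V_1$ are reachable. By induction $V_n$ has a reachable vertex, which is the end of a blue $P_n$.
\end{proof}

\section{Lower bounds}

The lower bound in~\eqref{eq:main} comes from three applications of Observation~\ref{obs:forest}.

\begin{theorem}\label{thm:lower}
We have $\ram{\call,P_n}\ge (2+1/51)n-2$.
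\end{theorem}

\begin{proof}
Let $G$ be connected with $G\to(\call,P_n)$, and write $e(G)=2n-2+k$. Take a copy $P$ of $P_n$ that is edge-disjoint from some spanning tree. Then $(v(G)-1)+(n-1)\le e(G)$, that is, $v(G)\le n+k$. Take a second copy $Q$ of $P_n$ that is edge-disjoint from $P$. The graph $H=P\cup Q$ has maximum degree at most $4$ and contains all but $k$ edges of $G$.

A ball of radius $2$ in $H$ has at most $1+4+12=17$ vertices, so we can greedily choose a set $A\subseteq V(H)$ of at least $n/17$ vertices at pairwise distance at least $3$ in $H$. The edges of $H$ that meet $A$ form vertex-disjoint stars, so a third copy $R$ of $P_n$ uses none of them. At most $v(G)-n\le k$ vertices of $A$ lie outside $R$. Each of the others is an end of an edge of $R$, which must be one of the $k$ edges outside $H$. Thus $n/17\le |A|\le k+2k$, and $k\ge n/51$.
\end{proof}

This completes the proof of~\eqref{eq:main}, and hence of~\eqref{eq:DKP}.

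\smallskip

A better constant comes from the \emph{cycle rank} $\mu(H)$, the number of edges of $H$ outside a maximal forest. For connected $H$ it equals $e(H)-v(H)+1$. As in the treatment of large degrees in~\cite{DKP}, we use the fact that a path has at most two edges at any vertex. We therefore gain from every vertex whose deletion lowers $\mu$ by at least three. The next lemma shows that a graph with no such vertex has small cycle rank.

\begin{lemma}\label{lem:rank}
If $\mu(H)-\mu(H-x)\le2$ for every vertex $x$ of a graph $H$, then $\mu(H)\le \frac34 v(H)$.
\end{lemma}

\begin{proof}
Let $B$ range over the blocks of $H$, that is, its bridges and maximal $2$-connected subgraphs. The blocks partition the edges and every cycle lies in one block, so $\mu(H)=\sum_B\mu(B)$ and $\mu(H-x)=\sum_B\mu(B-x)$. Since $B$ and $B-x$ are both connected, the hypothesis says that
\[
\sum_{B\ni x}\big(d_B(x)-1\big)\le 2 \qquad\text{for every vertex }x.
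\]
In particular, every block has maximum degree at most $3$. A block with $v\ge2$ vertices and $e$ edges therefore satisfies $2e\le v\min\{3,v-1\}\le 5v-8$, which rearranges to $8(e-v+1)\le 3(2e-v)$. Summing over the blocks gives
\[
8\mu(H)\le 3\sum_B\sum_{x\in V(B)}\big(d_B(x)-1\big)\le 6v(H). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower2}
We have $\ram{\call,P_n}\ge (11n-14)/5$.
\end{theorem}

\begin{proof}
Let $G$ be connected with $G\to(\call,P_n)$. As long as possible, delete a vertex whose removal lowers the cycle rank by at least $3$. Suppose that $s$ vertices are deleted and the graph $H$ remains. Then $\mu(G)\ge 3s+\mu(H)$, and Lemma~\ref{lem:rank} gives $v(G)\ge s+\frac43\mu(H)$.

Some copy of $P_n$ in $G$ is edge-disjoint from a maximal forest of $H$. It has at most $\mu(H)$ edges in $H$ and at most $2s$ other edges, so $2s+\mu(H)\ge n-1$. Since also $v(G)\ge n$, we obtain
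\begin{align*}
e(G)+1=v(G)+\mu(G)&\ge \frac25\,n+\frac35\Big(s+\frac43\mu(H)\Big)+3s+\mu(H)\\
&=\frac25\,n+\frac95\big(2s+\mu(H)\big)\ge\frac{11n-9}{5}. \qedhere
\end{align*}
\end{proof}

\section{An even cycle $C_n$ versus $P_n$}

We now combine the idea of Theorem~\ref{thm:upper} with depth-first search. The first lemma is the search argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}, also used in~\cite{DKP,DP15}. We state it for an arbitrary rule of extension.

\begin{lemma}\label{lem:dfs}
Let $V$ be a finite set. Suppose that some sequences of distinct elements of $V$ are declared admissible, including all sequences with at most one term. Then $V$ can be split into the terms of an admissible sequence $P$ and two sets $S$ and $T$ of equal size with the following property. Every $t\in T$ is the last term of an admissible sequence $P_t$, disjoint from $S$, such that $P_ts$ is not admissible for any $s\in S$.
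\end{lemma}

\begin{proof}
Start with $S=V$ and with $P$ and $T$ empty, and repeat the following step while $|S|>|T|$. If $Ps$ is admissible for some $s\in S$, move one such $s$ to the end of $P$. Otherwise $P$ is nonempty, and we move its last term to $T$. Every initial segment of $P$ is admissible at all times. Each step lowers $|S|-|T|$ by one, so the process stops with $|S|=|T|$. Since $S$ never grows, we may take $P_t$ to be the sequence $P$ just before $t$ was moved to $T$.
\end{proof}

We apply this lemma twice, following the scheme used for paths by Letzter~\cite{Letzter} and by Dudek and Pra\l{}at~\cite{DP17}. Here the first search keeps two ends of the blue path, and as a result the second search yields a red blow-up of a path.

\begin{lemma}\label{lem:blowup}
Let $n\ge4$ be even. Let $\Gamma$ be a graph on $9n/2$ vertices in which any two disjoint sets, each of at least $3n/4$ vertices, are joined by an edge. Then $\Gamma(4)\to(C_n,P_n)$.
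\end{lemma}

\begin{proof}
Fix a colouring of $\Gamma(4)$ with no blue $P_n$. Call a nonempty path $v_1\dots v_j$ of $\Gamma$ admissible if at least two vertices of $V_{v_j}$ are last vertices of blue paths $x_1\dots x_j$ with $x_i\in V_{v_i}$ for all $i$. Lemma~\ref{lem:dfs} splits $V(\Gamma)$ into $P$, $S$ and $T$, where $P$ has fewer than $n$ vertices. For $t\in T$, let $X_t\subseteq V_t$ consist of two vertices witnessing that $P_t$ is admissible. If $s\in S$ is adjacent to $t$, then $P_ts$ is a path that is not admissible, and so
\begin{equation}\label{eq:one}
\text{at most one vertex of $V_s$ sends a blue edge to $X_t$.}
\end{equation}

Next apply Lemma~\ref{lem:dfs} to $S\cup T$, taking as admissible the paths of $\Gamma$ that alternate between $S$ and $T$. We get an alternating path $Q$ and sets $S'$ and $T'$ of equal size such that no edge between $S$ and $T$ joins $S'$ to $T'$. The number $v(Q)=2|S|-2|S'|$ is even, so $Q$ has half of its vertices in $S$. Hence $S\setminus V(Q)$, $T\setminus V(Q)$, $S'$ and $T'$ all have the same size, which gives
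\[
|S\cap S'|=|T\cap T'| \qquad\text{and}\qquad |S\cap T'|=|T\cap S'|.
\]
Neither of these two pairs of sets is joined by an edge, so each of the four sets has fewer than $3n/4$ vertices. Therefore $v(Q)>9n/2-n-3n=n/2$.

Let $w_1\dots w_\ell$ be a subpath of $Q$ with $\ell=n/2+1$. Each $w_i\in S$ has at most two neighbours $t$ on this subpath, and they lie in $T$. By~\eqref{eq:one}, among the four vertices of $V_{w_i}$ there are two that send only red edges to the corresponding sets $X_t$. Let $X_{w_i}$ consist of two such vertices. Now all edges between $X_{w_i}$ and $X_{w_{i+1}}$ are red, for every $i<\ell$. Writing $X_{w_i}=\{x_i,y_i\}$, we obtain the red cycle $x_1x_2\dots x_\ell\, y_{\ell-1}\dots y_2\,x_1$ of length $2\ell-2=n$.
\end{proof}

It remains to find a sparse graph $\Gamma$, and a crude union bound suffices for this.

\begin{theorem}\label{thm:cycle}
If $n$ is even and large enough, then $\ram{C_n,P_n}\le1459n$.
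\end{theorem}

\begin{proof}
Form $\Gamma$ on $9n/2$ vertices by including each edge independently with probability $9/n$. There are $3^{9n/2}$ ordered pairs of disjoint vertex sets, so the hypothesis of Lemma~\ref{lem:blowup} fails with probability at most
\[
3^{9n/2}\Big(1-\frac9n\Big)^{(3n/4)^2}\le\big(3e^{-9/8}\big)^{9n/2}=o(1),
\]
since $e^{9/8}>3$. The expected number of edges of $\Gamma(4)$ is $16\binom{9n/2}{2}\frac9n<1458n$. By Markov's inequality, $\Gamma(4)$ has at most $1459n$ edges with probability at least $1/1459$. For large $n$, some outcome therefore satisfies both this bound and the hypothesis of Lemma~\ref{lem:blowup}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D.~Bal and L.~DeBiasio, New lower bounds on the size-Ramsey number of a path, \emph{Electron. J. Combin.} \textbf{29} (2022), Paper 1.18.

\bibitem{BS} D.~Bal and E.~Schudrich, On the size Ramsey number of all cycles versus a path, \emph{Discrete Math.} \textbf{344} (2021), 112322.

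\bibitem{Beck} J.~Beck, On size Ramsey number of paths, trees, and circuits.~I, \emph{J. Graph Theory} \textbf{7} (1983), 115--129.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, The size Ramsey number of a directed path, \emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 743--755.

\bibitem{CJK} D.~Clemens, M.~Jenssen, Y.~Kohayakawa, N.~Morrison, G.~O.~Mota, D.~Reding and B.~Roberts, The size-Ramsey number of powers of paths, \emph{J. Graph Theory} \textbf{91} (2019), 290--299.

\bibitem{DKP} A.~Dudek, F.~Khoeini and P.~Pra\l{}at, Size-Ramsey numbers of cycles versus a path, \emph{Discrete Math.} \textbf{341} (2018), 2095--2103; arXiv:1608.06533.

\bibitem{DP15} A.~Dudek and P.~Pra\l{}at, An alternative proof of the linearity of the size-Ramsey number of paths, \emph{Combin. Probab. Comput.} \textbf{24} (2015), 551--555.

\bibitem{DP17} A.~Dudek and P.~Pra\l{}at, On some multicolor Ramsey properties of random graphs, \emph{SIAM J. Discrete Math.} \textbf{31} (2017), 2079--2092.

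\bibitem{HKL} P.~E.~Haxell, Y.~Kohayakawa and T.~\L{}uczak, The induced size-Ramsey number of cycles, \emph{Combin. Probab. Comput.} \textbf{4} (1995), 217--239.

\bibitem{JKOP} R.~Javadi, F.~Khoeini, G.~R.~Omidi and A.~Pokrovskiy, On the size-Ramsey number of cycles, \emph{Combin. Probab. Comput.} \textbf{28} (2019), 871--880.

\bibitem{Letzter} S.~Letzter, Path Ramsey number for random graphs, \emph{Combin. Probab. Comput.} \textbf{25} (2016), 612--622.

\bibitem{WW} L.~Wang and X.~Wang, The multicolour size-Ramsey number of an even cycle, preprint, arXiv:2608.30481 (2026).

\end{thebibliography}

\end{document}
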